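\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ipg}[theorem]{}

\newcommand{\Qcoh}{\mathfrak{Qcoh}}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathbf D}
\newcommand{\Dqc}{\mathbf D_{\rm qc}}
\newcommand{\Db}{\mathbf D^b_{\rm coh}}
\newcommand{\Dm}{\mathbf D^-_{\rm coh}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\Lo}{\otimes^L}
\newcommand{\RG}{R\Gamma}
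\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Flat generators on algebraic stacks]{Flat generators and the derived category of flats on algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every quasi-coherent sheaf on a quasi-compact algebraic stack with affine diagonal is a quotient of a flat quasi-coherent sheaf, which can even be taken locally projective. No assumption is made on the characteristic, the singularities or the cohomological dimension. Among stacks with quasi-affine diagonal, this property characterizes those whose diagonal is affine. It follows that the derived category of flats of such a stack is equivalent to its derived category of infinite-dimensional vector bundles, through a Quillen equivalence. The theorem fails for general flat Hopf algebroids: we exhibit a flat affine group scheme over the dual numbers with a nonzero representation that receives no nonzero map from a flat one.
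\end{abstract}

\maketitle

\section{Introduction}

All stacks in this paper are quasi-separated algebraic stacks in the sense of Artin. The category $\Qcoh(X)$ of quasi-coherent sheaves on a scheme or a stack rarely has enough projectives, and flat sheaves are the usual substitute. Building on Neeman \cite{Nee}, Murfet \cite{Mur} proposed the \emph{derived category of flats}
$$\D(\Flat(X)):=\mathbf K(\Flat(X))/\{\text{acyclic complexes with flat cycles}\}$$
as the global form of the homotopy category of projective modules, and Gillespie \cite{G1} gave a model for it. Estrada and Sl\'avik \cite{ES} asked which smaller classes of flat sheaves yield the same category. For a quasi-compact semi-separated scheme with the resolution property, they showed that one such class is $\Vect(X)$, the class of locally projective sheaves, or infinite-dimensional vector bundles in the sense of Drinfeld \cite{D}.

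The whole theory rests on the existence of \emph{enough flats}: every quasi-coherent sheaf must be a quotient of a flat one. For quasi-compact semi-separated schemes this is well known (\cite{AJL,Mur}), and Sl\'avik and \v S\v tov\'\i\v cek \cite{SS} proved that semi-separatedness is necessary. The constructions use a finite open affine cover. They break down for stacks, where the \v Cech complex of an atlas is infinite.

For a quasi-compact stack with affine diagonal, the general results we know of are the following. There are enough flats if the stack has the resolution property, that is, if it is the quotient of a quasi-affine scheme by $\GL_n$ (Totaro \cite{Tot}, Gross \cite{Gr}). There are also enough flats if it has an affine atlas of finite weak dimension (Positselski \cite[1.1.3]{P1}). Otherwise their existence has had to be assumed, as in the cotorsion periodicity theorem of \cite{P2}. We show that they always exist. For classifying stacks the result reads as follows (Corollary \ref{c.groups}).

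\medskip\par\noindent
{\bf Corollary 1.} Let $G$ be a flat affine group scheme of finite presentation over a commutative ring $R$. Every representation of $G$ is a quotient of one that is projective over $R$.

\medskip\par The derived category of flats and its models thereby become available on stacks. In Corollary \ref{c.quillen} we obtain the comparison theorem of Estrada and Sl\'avik in this generality, with no resolution hypothesis.

\medskip\par\noindent
{\bf Corollary 2.} Let $X$ be a quasi-compact stack with affine diagonal. The natural functor $\D(\Vect(X))\to\D(\Flat(X))$ is a triangle equivalence, and it comes from a Quillen equivalence between two model structures on $\Ch(\Qcoh(X))$.

\medskip\par Both statements follow from our main result, Theorem \ref{t.main}.

\medskip\par\noindent
{\bf Theorem.} For a quasi-compact stack $X$ with quasi-affine diagonal, the following are equivalent:
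\begin{enumerate}
\item The diagonal of $X$ is affine.
\item Every quasi-coherent sheaf on $X$ is a quotient of a locally projective one.
\item Every quasi-coherent sheaf on $X$ is a quotient of a flat one.
\end{enumerate}

\medskip\par Quasi-coherent sheaves on a stack as in (1) are comodules over a flat Hopf algebroid, so one might expect a formal proof valid for all flat corings. There is none. In Theorem \ref{t.example} we show that Corollary 1 fails without finite presentation, even if ``projective'' is weakened to ``flat''. In particular, the hypothesis on the weak dimension in \cite[1.1.3]{P1} cannot be dropped.

\medskip\par\noindent
{\bf Counterexample.} There is a flat affine group scheme over $\mathbb Q[\varepsilon]/(\varepsilon^2)$ with a representation $M\neq0$ such that every map from a flat representation to $M$ is zero.

\medskip\par The proof of the theorem goes as follows. In Section \ref{s.criterion} we cover a coherent sheaf $M$ by the direct limit of the duals of a tower of coherent sheaves. This is immediate when $H^0(X,-\Lo M)$ commutes with direct limits. But $M$ may have infinite flat dimension, and a stack with points of positive characteristic typically has infinite cohomological dimension (see \cite{HNR}). The combination of the two is the real difficulty. In Section \ref{s.weights} we prove the required commutation on the quotient of a projective scheme by $\GL_n$. There the weights of $\operatorname{Tor}_j$ grow at most linearly in $j$, while Steinberg modules give vanishing lines of arbitrarily small slope. Section \ref{s.compact} attaches such quotients to blow-ups of $X$, inside stacks that contain these blow-ups as open substacks. Section \ref{s.main} glues the pieces, and Section \ref{s.example} contains the counterexample.

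\section{Preliminaries}

\begin{ipg}\label{p.sheaves}\underline{Sheaves and complexes}.
A stack \emph{of finite type} will mean a (quasi-separated) stack of finite type over $\ZZ$, and products are taken over $\ZZ$. On such a stack every quasi-coherent sheaf is the union of its coherent subsheaves. \emph{Vector bundles} have finite rank unless we say otherwise. A quasi-coherent sheaf is \emph{locally projective} if its pull-back to every affine scheme is a projective module. This can be tested on one affine atlas \cite{RG}.

We write $\Dqc(Y)$ for the stable $\infty$-category of quasi-coherent complexes on $Y$, graded cohomologically. It is left complete. We use two standard facts (see \cite{HR}).
\begin{enumerate}
\item If $Y$ is of finite type and $C\in\Dm(Y)$, then $\Hom(C,-)$ commutes with filtered colimits of uniformly bounded below objects.
\item For a quasi-compact representable morphism $f$, the functor $Rf_*$ has bounded amplitude, commutes with colimits and flat base change, and satisfies the projection formula.
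\end{enumerate}
\end{ipg}

\begin{ipg}\label{p.diagrams}\underline{Diagrams of stacks}.
Let $Y_\bullet$ be a diagram of stacks of finite type, indexed by the nonempty subsets $\alpha\subseteq\{1,\dots,n\}$, with maps $f\colon Y_\beta\to Y_\alpha$ for $\alpha\subseteq\beta$. We denote by $\Dqc(Y_\bullet)$ the lax limit of the $\Dqc(Y_\alpha)$. An object is a family $F_\alpha\in\Dqc(Y_\alpha)$ with a homotopy coherent system of maps $Lf^*F_\alpha\to F_\beta$, which need not be invertible. Cones and tensor products are computed componentwise, and so are inverse and direct images along a morphism of diagrams. We have finite homotopy limits
\begin{equation}\label{e.end}
\begin{aligned}
\RHom(F,G)&=\lim_{\alpha\subseteq\beta}\RHom(Lf^*F_\alpha,G_\beta),\\
\RG(Y_\bullet,F)&:=\RHom(\OO,F)=\lim_\alpha\RG(Y_\alpha,F_\alpha).
\end{aligned}
\end{equation}
Hence \ref{p.sheaves}(1) also holds for diagrams. Every object has a finite filtration whose quotients have at most one nonzero component $F_\alpha$. For such a quotient, $\RG(Y_\bullet,F)=\RG(Y_\alpha,F_\alpha)[1-|\alpha|]$.
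\end{ipg}

\begin{ipg}\label{p.tame}\underline{Tame objects}.
Let $\C$ be an essentially small triangulated subcategory of a triangulated category $\mathcal T$, and let $H$ be a homological functor from $\mathcal T$ to abelian groups. Put
$$\widehat H(Q)=\varinjlim_{C\to Q,\ C\in\C}H(C).$$
The colimit is filtered. The restriction $H|_\C$, being homological, is a filtered colimit of functors $\Hom(C_i,-)$, and then $\widehat H=\varinjlim\Hom(C_i,-)$ on all of $\mathcal T$. So $\widehat H$ is homological. We call $Q$ \emph{tame} if $\widehat H(Q[k])\to H(Q[k])$ is bijective for all $k$. Tame objects are closed under shifts, cones and direct summands. If $Q$ is tame, then:
\begin{enumerate}
\item Every element of $H(Q)$ comes from $H(C)$ for some $C\to Q$ with $C\in\C$.
\item If $C\to Q$ kills $s\in H(C)$, it factors through a map $C\to C''$ in $\C$ that kills $s$.
\end{enumerate}

For $Y$ of finite type and $E\in\Dm(Y)$, we say \emph{$E$-tame} in the case $\mathcal T=\Dqc(Y)$, $\C=\Db(Y)$, $H=H^0(Y,-\Lo E)$. By \ref{p.sheaves}(1), $\widehat H$ commutes with filtered colimits of uniformly bounded below objects. So such a colimit of $E$-tame objects is $E$-tame if and only if $H^*(Y,-\Lo E)$ commutes with it. The same applies to diagrams. By the projection formula we also get:
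\begin{enumerate}
\item[(3)] If $f\colon Y'\to Y$ is projective and $Q$ is an $Lf^*E$-tame quasi-coherent sheaf, then $Rf_*Q$ is $E$-tame.
\end{enumerate}
\end{ipg}

\begin{ipg}\label{p.pushouts}\underline{Pushouts and approximation}.
Given a closed immersion $Z\to W$ and an affine morphism $Z\to\overline Z$ of stacks, the pushout $P=W\sqcup_Z\overline Z$ exists and is geometric, by Alper, Hall, Halpern-Leistner and Rydh \cite[Theorem 1.8]{AHHR}. Thus $W\to P$ is affine, $\overline Z\to P$ is a closed immersion, $|P|$ is the topological pushout, and $\OO_P=\OO_W\times_{\OO_Z}\OO_{\overline Z}$. If the three stacks are affine over a common base, $P$ is the relative spectrum of this fibre product.

By Rydh \cite[Theorem A]{R2}, every quasi-compact stack $P$ is affine over a stack $P_0$ of finite type. If $P$ has affine diagonal, $P_0$ can be chosen with affine diagonal \cite[Theorem C]{R1}. Taking the subalgebras of finite type of the $\OO_{P_0}$-algebra $\OO_P$, we get $P=\varprojlim P_\lambda$ with each $P_\lambda$ of finite type. A morphism from such a limit to a stack of finite type factors through some $P_\lambda$.

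\begin{lemma}\label{l.pushout}
Suppose that $W$ and $\overline Z$ are of finite type and that $Z\to\overline Z$ is an affine open immersion. For large $\lambda$, the map $W\to P_\lambda$ is an affine open immersion, $\overline Z\to P_\lambda$ is a closed immersion, and $\overline Z\cap W=Z$.
\end{lemma}
\begin{proof}
These statements hold for $P$, in which $W$ is the complement of $\overline Z\smallsetminus Z$. Being quasi-compact, $W$ is the preimage of an open $W_\lambda\subseteq P_\lambda$. The algebras $\OO_W$ over $W_\lambda$ and $\OO_{\overline Z}$ over $P_\lambda$ are of finite type, so their generators are reached after increasing $\lambda$.
\end{proof}
\end{ipg}

\begin{ipg}\label{p.normal}\underline{Deformation to the normal cone}.
Let $\Theta=[\mathbb A^1/\Gm]$, with coordinate $v$. Let $f\colon D\to W$ be a representable morphism of stacks of finite type. Suppose that the truncated cotangent complex $\tau^{\geq-1}\mathbb L_f$ is represented by $[N\to V]$, with $N$ coherent and $V$ a vector bundle. Put
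$$\mathfrak N=[\Spec\Sym N/\Spec\Sym V],$$
with the scaling action of $\Gm$. There are a stack $\mathscr D$ of finite type over $\Theta$ and a $\Theta$-morphism $\sigma\colon D\times\Theta\to\mathscr D$ such that:
\begin{enumerate}
\item Over $v\neq0$, the stack $\mathscr D$ is $W$ and $\sigma$ is $f$.
\item The fibre $\mathscr D_0$ over $v=0$ is an effective Cartier divisor in $\mathscr D$. It is a closed substack of $[\mathfrak N/\Gm]$, and $\sigma$ restricts to the zero section.
\end{enumerate}
The construction goes back to Kresch \cite{Kr}. In this equivariant form, $\mathscr D$ is the schematic closure of $W$ in the classical truncation of the deformation space of Hekking, Khan and Rydh \cite[Theorem A]{HKR}. It is quasi-compact and quasi-separated because its two fibres are.
\end{ipg}

\section{A criterion for the existence of generators}\label{s.criterion}

\noindent{\bf Setup:} In this section $X$ is a stack of finite type with affine diagonal, $q\colon U=\Spec A\to X$ is smooth and surjective, and $M$ is a coherent sheaf on $X$. The morphism $q$ is affine, so for every complex $N$ of $A$-modules
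$$H^0(X,q_*N\Lo M)=H^0(N\Lo_AM(U)).$$

Suppose given a triangulated category $\C$, an exact functor $r\colon\C\to\Db(X)$, a homological functor $H$ on $\C$, and a natural map $\theta\colon H(C)\to H^0(X,rC\Lo M)$. For $s\in H(C)$ and $\varphi\colon rC\to K$, let $\langle\varphi,s\rangle\in H^0(X,K\Lo M)$ be the image of $\theta(s)$.

\begin{prop}\label{p.criterion}
Assume that the following hold for every $N\in\Db(U)$:
\begin{enumerate}
\item[(a)] Every element of $H^0(X,q_*N\Lo M)$ has the form $\langle\varphi,s\rangle$.
\item[(b)] If $\varphi\colon rC\to q_*N$ and $\langle\varphi,s\rangle=0$, there is a map $u\colon C\to C''$ such that $H(u)(s)=0$ and $\varphi$ factors through $r(u)$.
\end{enumerate}
Then $M$ is a quotient of a locally projective sheaf.
\end{prop}

The pull-back $Q$ in the proof is the one that Positselski uses in \cite[1.1.3]{P1} to lower flat dimension. We iterate it infinitely often and then dualize.

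\begin{proof}
Consider pairs $(K,z)$ with $K$ coherent and $z\in H^0(X,K\Lo M)$. Call a pair \emph{admissible} if $z=\langle\varphi,s\rangle$ for some $\varphi\colon rC\to K$ and $s\in H(C)$.

We claim that for each admissible $(K,z)$ there are an admissible $(K',z')$ and a surjection $K'\to K$, taking $z'$ to $z$, such that $K'(U)\to K(U)$ factors through a finite free module. Choose an exact sequence $0\to\Omega\to L\to K(U)\to0$ with $L$ finite free. Applying $q_*$ and pulling back along $K\to q_*q^*K$ gives
$$0\to q_*\Omega\to Q\to K\to0.$$
By adjunction, $Q(U)\to K(U)$ factors through $L$. Let $\delta\colon K\to q_*\Omega[1]$ be the connecting map. The class $\langle\delta\varphi,s\rangle$ lies in $H^1(\Omega\Lo_AM(U))=0$. Apply (b) to $\delta\varphi$, and complete $u$ to a triangle $C'\to C\to C''\to C'[1]$. Then $s$ lifts to some $s'\in H(C')$. The composite $rC'\to rC\to K$ is killed by $\delta$, so it lifts to $Q$. By \ref{p.sheaves}(1) the lift comes from a map $\varphi'\colon rC'\to K'$ with $K'\subseteq Q$ coherent. We enlarge $K'$ so that it surjects onto $K$, and put $z'=\langle\varphi',s'\rangle$. This proves the claim.

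Now let $m\in M(U)=H^0(X,q_*A\Lo M)$. By (a) and \ref{p.sheaves}(1) there is an admissible $(K_0,z_0)$ with $K_0\subseteq q_*A$ and $z_0\mapsto m$. The claim gives a tower of surjections $K_0\leftarrow K_1\leftarrow\cdots$, compatible classes $z_i$, and factorizations $K_{i+1}(U)\to L_i\to K_i(U)$ with $L_i$ finite free. Put
$$F=\varinjlim_i\mathscr H\!om(K_i,\OO_X).$$
The images of the $z_i$ in $\Gamma(X,K_i\otimes M)$ define a map $F\to M$. The counit $q^*K_0\to A$ is a section of $F$ over $U$, and it is sent to $m$.

Finally, $F(U)=\varinjlim L_i^\vee$. So for every $A$-module $N$,
$$\Ext^1_A(F(U),N)={\varprojlim}^1(L_i\otimes_AN)={\varprojlim}^1(K_i(U)\otimes_AN)=0,$$
since the two towers are interleaved and the second has surjective maps. (This is the Mittag-Leffler argument of \cite{RG}.) Hence $F$ is locally projective. We conclude by summing over generators $m$ of $M(U)$.
\end{proof}

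\begin{remark}
If $\RG(X,-)$ commutes with filtered colimits, one can take $\C=\Db(X)$ and $H=H^0(X,-\Lo M)$, with $r$ and $\theta$ the identity. The next two sections prepare the construction of $\C$ and $H$ when $X$ has infinite cohomological dimension.
\end{remark}

\section{Partial compactifications}\label{s.compact}

We start with a Chow lemma, obtained by the flattening method of \cite{RG}.

\begin{lemma}\label{l.chow}
Let $Z$ be an integral stack of finite type with affine diagonal. There is a blow-up $D\to Z$ in a nonzero coherent ideal such that $D$ is the complement of an effective Cartier divisor in a stack $\overline D$ projective over some $B\GL_n$.
\end{lemma}
\begin{proof}
Let $q\colon U\to Z$ be a smooth affine atlas and $\mathscr A=q_*\OO_U$. Choose a coherent subsheaf $\mathscr V\subseteq\mathscr A$ that contains $1$ and generates $\mathscr A$ as an algebra, so that $\mathscr A=\bigcup_d\mathscr V^d$. By generic flatness for the graded algebra $\bigoplus_d\mathscr V^d$, all the $\mathscr V^d$ are locally free on a dense open $Z^\circ$. A surjection $\OO_U^{m+1}\to\mathscr V|_U$ embeds $\Proj\bigoplus_d\mathscr V^d|_U$ in $\mathbb P^m_U$. Over $U^\circ=q^{-1}(Z^\circ)$ this is a flat family with constant Hilbert polynomial $h$.

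Take $d_0$ large, and blow up the $h(d_0)$-th Fitting ideal of $\mathscr V^{d_0}$. Call the result $D$, and put $U'=U\times_ZD$. On $D$ the pull-back of $\mathscr V^{d_0}$ is locally free modulo torsion. So the map from $U^\circ$ to the Hilbert scheme extends to a map from $U'$ to the ambient Grassmannian, and hence to the Hilbert scheme itself. For all large $d$, the universal family then gives a locally free quotient of $\Sym^d\OO_{U'}^{m+1}$ that agrees with $\mathscr V^d$ over $U^\circ$.

Let $\mathscr W_d$ be the image of the pull-back of $\mathscr V^d$ in the flat sheaf $\mathscr A_D$. On $U'$ it is a torsion-free quotient of $\Sym^d\OO_{U'}^{m+1}$ that also agrees with $\mathscr V^d$ over $U^\circ$. The two quotients therefore coincide. Thus $\mathscr A_D$ is the union of the vector bundles $\mathscr W_d$, $d\gg0$.

Let $N$ be a coherent sheaf on $D$. Since $\OO_D(1)$ is ample on $U'$, the sheaf $N(k)|_{U'}$ is globally generated for large $k$. Each section lies in
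$$\Gamma(U',N(k))=\varinjlim_d\Gamma(D,N(k)\otimes\mathscr W_d),$$
and so comes from a map $\mathscr W_d^\vee\to N(k)$. Evaluating this map at the counit $\mathscr W_d|_{U'}\to\OO_{U'}$ returns the section. Hence $D$ has the resolution property. By \cite[Theorem 1.1]{Gr} there is a quasi-affine morphism $D\to B\GL_n$. Being of finite type, it factors as an open immersion followed by a projective morphism. Blowing up the boundary gives $\overline D$.
\end{proof}

Note that $\overline D$ has affine diagonal and the resolution property, as $B\GL_n$ does. A morphism $D\to X$ will not in general extend to $\overline D$. The next result says that it does once $X$ is enlarged. Combining pushouts with approximation is an idea from Temkin's proof of Nagata compactification \cite{Tem}. Here the deformation space supplies the closed substack along which we push out.

\begin{prop}\label{p.extension}
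Let $\pi\colon X'\to X$ be a representable morphism of stacks of finite type, and let $D\subseteq X'$ be a closed substack. Assume that $D$ is the complement of an effective Cartier divisor $\partial$ in a stack $\overline D$ projective over $B\GL_n$. Then there exist:
\begin{enumerate}
\item affine open immersions $X\subseteq W$ and $X'\subseteq T$ into stacks of finite type;
\item a morphism $T\to W$ extending $\pi$;
\item a closed immersion $\overline D\to T$ extending $D\to X'$, with $\overline D\cap X'=D$.
\end{enumerate}
\end{prop}
\begin{proof}
We first extend $f=\pi|_D$. Represent $\tau^{\geq-1}\mathbb L_f$ by a two-term complex of coherent sheaves, and extend this complex to $\overline D$. Cover its term of degree $0$ by a vector bundle and pull back. We get a complex $[\overline N\to\overline V]$ on $\overline D$, with $\overline V$ a vector bundle, whose restriction to $D$ represents $\tau^{\geq-1}\mathbb L_f$. It defines a stack $\overline{\mathfrak N}$ over $\overline D$ that extends the stack $\mathfrak N$ of \ref{p.normal}.

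Let $\sigma\colon D\times\Theta\to\mathscr D$ be the deformation of $f$, and let $\overline{\mathscr D}_0$ be the schematic closure of $\mathscr D_0$ in $[\overline{\mathfrak N}/\Gm]$. Then $\mathscr D_0\subseteq\overline{\mathscr D}_0$ is an affine open immersion. The zero section $\overline D\times B\Gm\to[\overline{\mathfrak N}/\Gm]$ lands in $\overline{\mathscr D}_0$, because $D$ is schematically dense in $\overline D$. So $\sigma$ induces a morphism of pushouts
$$P':=(D\times\Theta)\sqcup_{D\times B\Gm}(\overline D\times B\Gm)\longrightarrow P:=\mathscr D\sqcup_{\mathscr D_0}\overline{\mathscr D}_0.$$
Lemma \ref{l.pushout} gives $P\to W$, with $W$ of finite type, such that $X\subseteq\mathscr D\subseteq W$ are affine open immersions.

Write $j\colon D\to\overline D$ for the inclusion. Then $P'$ is the quotient by $\Gm$ of the relative spectrum of
$$\OO_{\overline D}\oplus\bigoplus_{k\geq1}j_*\OO_D\,v^k=\bigcup_{c\geq0}\ \bigoplus_{k\geq0}\OO_{\overline D}(kc\,\partial)\,v^k.$$
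Thus $P'=\varprojlim_cP'_c$, where $P'_c$ is the total space of a line bundle on $\overline D$ modulo scaling. The transition maps are affine, and they are isomorphisms over $D$. Hence $P'\to W$ factors through some $P'_c$. The complement of the zero section in $P'_c$ is $\overline D$, and the resulting morphism $\overline D\to W$ extends $f$.

This morphism and $\pi$ together define $X'\sqcup_D\overline D\to W$. By Lemma \ref{l.pushout} it factors through a stack $T$ with the required properties.
\end{proof}

\section{Weights and cohomology on projective quotient stacks}\label{s.weights}

\noindent{\bf Setup:} In this section $W$ is a stack of finite type and $M$ is a coherent sheaf on $W$. We identify $\Gm$-equivariant modules with graded modules, and call their degrees \emph{weights}.

\begin{prop}\label{p.tameness}
Let $\bG$ be a product of general linear groups over $\ZZ$, and let $Z$ be projective over $B\bG$. Let $g\colon Z\to W$ be any morphism, and put $E=Lg^*M$. If $\iota\colon V\to Z$ is an affine morphism from a separated Noetherian scheme, then $\iota_*N$ is $E$-tame for every $N\in\Qcoh(V)$.
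\end{prop}

The proof needs three lemmas. The first two bound the weights of $E$ linearly.

\begin{lemma}\label{l.point}
Let $F$ be an affine scheme of finite type and $x\colon F\times B\Gm\to W$ a morphism. There is $c\geq0$ such that $H^{-j}(Lx^*M)$ has weights $\geq-c(j+1)$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Replacing $W$ by $W\times B\Gm$, we may assume that $x$ is representable. The stack $D=F\times B\Gm$ has the resolution property, so \ref{p.normal} gives a deformation $\sigma\colon D\times\Theta\to\mathscr D$ of $x$. Extend $M$ to a coherent sheaf $\widetilde M$ on $\mathscr D$ without $v$-torsion. Decompose $L\sigma^*\widetilde M=\bigoplus_a\mathscr E_a$ by weights, with $\mathscr E_a\in\Dm(F\times\Theta)$. Over $v\neq0$, the complex $\mathscr E_a$ is the weight $a$ part of $Lx^*M$. If its derived restriction to $v=0$ lies in degrees $<-j$, then so does $\mathscr E_a$, by the graded Nakayama lemma.

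It therefore suffices to bound the weights of the derived pull-back of $\widetilde M/v$ along the zero section $D\to\mathscr D_0$. This section factors through the preimage of $\mathscr D_0$ in $\Spec\Sym N$, which is smooth over $\mathscr D_0$ and affine of finite type over $D$. So we are reduced to $\OO(F)\Lo_RM_0$. Here $R$ is a finitely generated $\ZZ$-graded ring, $M_0$ is a finitely generated graded module, and $\OO(F)$ has weight $0$.

Write $R$ as a quotient of a graded polynomial ring $R_0$ over $\ZZ$. Both $R$ and $M_0$ have finite resolutions by graded summands of finite graded free $R_0$-modules. Let $c$ bound the absolute values of the weights of all the generators involved. Now $\OO(F)\Lo_RM_0$ is the realization of the bar construction with terms
$$\OO(F)\Lo_{R_0}\underbrace{R\Lo_{R_0}\cdots\Lo_{R_0}R}_{l}\Lo_{R_0}M_0,\qquad l\geq0.$$
The $l$-th term lies in degrees $\leq0$ and has weights $\geq-c(l+1)$. Only the terms with $l\leq j$ contribute to $H^{-j}$.
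\end{proof}

We globalize by filtering along attracting cells, as in Teleman \cite{Tel}.

\begin{lemma}\label{l.global}
Let $Y\subseteq\mathbb P^m_\ZZ$ be a closed subscheme stable under a diagonal action of $\Gm$. Let $g\colon[Y/\Gm]\to W$ be a morphism, $E=Lg^*M$, and $K$ a coherent sheaf on $[Y/\Gm]$. There is $c\geq0$ such that $H^{-j}(Y,K\Lo E)$ has weights $\geq-c(|j|+1)$ for all $j\in\ZZ$.
\end{lemma}
\begin{proof}
Order the coordinates $x_0,\dots,x_m$ by increasing weight. Let $\Spec R$ be the chart $x_l\neq0$ of $Y$, and let $\mathfrak a=(x_0/x_l,\dots,x_{l-1}/x_l)$. As $l$ varies, the sets $V(\mathfrak a)$ stratify $Y$. So $\RG(Y,K\Lo E)$ has a finite filtration with quotients $\RG_{\mathfrak a}(K)\Lo_RE$.

The ring $R$ is a quotient of the polynomial ring $R_0$ on the $x_i/x_l$, $i\neq l$. These variables have weight $\leq0$ for $i<l$ and weight $\geq0$ for $i>l$. Hence $\RG_{\mathfrak a}(R_0)$ has weights $\geq0$. Resolving $K$ over $R_0$, we see that the finitely many nonzero modules $H^i_{\mathfrak a}(K)$ have weights bounded below.

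Let $F\subseteq\Spec R$ be cut out by the variables of nonzero weight, and take $c$ from Lemma \ref{l.point} for $F\times B\Gm\to W$. It remains to prove the following: if a graded $R$-module $Q$ has weights $\geq-w$, then $H^{-j}(Q\Lo_RE)$ has weights $\geq-w-c(j+1)$ for $j\geq0$.

The variables of negative weight act locally nilpotently on $Q$. Filtering by the annihilators of the powers of the ideal they generate, we may assume that they act by zero. Then the $Q_{\geq b}$ are submodules, and $Q_{\geq b}/Q_{>b}$ is an $\OO(F)$-module of weight $b$. For these quotients the bound follows from Lemma \ref{l.point}. Finally, $E$ is represented on the chart by a bounded above complex of finite graded free modules. So in any fixed degree and weight, $Q_{\geq b}\Lo_RE$ vanishes for $b\gg0$.
\end{proof}

Let $\bB=\bT\ltimes\bU$ be the standard Borel subgroup of $\bG$. Fix a cocharacter of $\bT$ for which the augmentation ideal of $\OO(\bU)$ has positive weights under conjugation. Weights of $\bB$-modules refer to this cocharacter. For a $\bB$-module $N$, the subgroups $N_{\leq a}$ are then submodules. The next lemma is an integral form of a classical use of Steinberg modules (compare \cite{CPSK}).

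\begin{lemma}\label{l.steinberg}
For each integer $e\geq1$ there are a constant $c'$ and a $\bB$-module $S$, finite free over $\ZZ$, such that:
\begin{enumerate}
\item There is a $\bB$-map $\ZZ\to S$ with a $\bT$-equivariant retraction.
\item If a $\bB$-module $N$ has weights $\geq-w$, then $H^i(\bB,S\otimes N)=0$ for $i>w/e+c'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each prime $p\leq2e$ choose $k\geq1$ with $p^k\geq e$. Let $\Delta_p$ be the integral Weyl module of $\bG$ with highest weight $(p^k-1)(n-1,\dots,1,0)$ on each factor $\GL_n$. Its reduction modulo $p$ is a Steinberg module, and so is injective over the Frobenius kernel $\bU_k$ \cite[II.3.18, II.10.2]{Jan}. Put $S=\End(\bigotimes_p\Delta_p)$. The identity and a diagonal matrix entry in a weight basis give (1).

We claim that there is $c'$ such that, for every prime $p$,
\begin{equation}\label{e.line}
H^i(\bU_{\FF_p},S/p)\ \text{has weights}\ \geq e(i-c').
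\end{equation}
Let $s_0$ be the least weight of $S$. If $p\leq2e$, then $S/p$ is injective over $\bU_k$, so the group in question is $H^i(\bU_{\FF_p}/\bU_k,(S/p)^{\bU_k})$. The augmentation ideal of $\OO(\bU_{\FF_p}/\bU_k)$ has weights $\geq p^k$. The normalized Hochschild complex then shows that this group has weights $\geq ei+s_0$.

Let $p>2e$. The algebra $H^*(\Ga,\FF_p)$ is free graded commutative, on classes of degree $1$ and polynomial degrees $1,p,p^2,\dots$, and classes of degree $2$ and polynomial degrees $p,p^2,\dots$ \cite[I.4.27]{Jan}. So $H^i(\Ga,\FF_p)$ has polynomial degrees $\geq p(i-1)/2$. Using a central series of $\bU$ with root groups as quotients, and the weight filtration of $S$, we find weights $\geq e(i-\dim\bU_{\FF_p})+s_0$. This proves \eqref{e.line}.

For (2), the filtration by the $N_{\leq a}$ reduces us to the case where $N$ has a single weight $-b\geq-w$ and $\bU$ acts trivially. Then $H^*(\bB,S\otimes N)$ is a summand of $H^*(C_b\otimes N)$, where $C_b$ is the weight $b$ part of the normalized Hochschild complex of $\bU$ with coefficients in $S$. This is a bounded complex of finite free abelian groups. By \eqref{e.line}, none of its reductions modulo a prime has cohomology above degree $b/e+c'$. So it is homotopy equivalent to a complex that vanishes above that degree.
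\end{proof}

\begin{proof}[Proof of Proposition \ref{p.tameness}]
Write $Z=[Y/\bG]$, where $Y$ is projective over $\ZZ$ with a linearized very ample bundle. Consider
$$[Y/\bT]\xrightarrow{\ t\ }[Y/\bB]\xrightarrow{\ b\ }Z.$$
The map $t$ is affine and $b$ is projective. We write $E$ also for its pull-backs. We have $t_*t^*Q=I\otimes Q$, where $I=\OO(\bB/\bT)$. The $\bB$-module $I\cong\OO(\bU)$ has weights $\geq0$, and it is the union of the finite free submodules $I_{\leq a}$.

Let us show that $I\otimes K$ is $E$-tame for $K$ coherent on $[Y/\bB]$. Put $\Phi=\RG(Y,K\Lo E)$, a bounded above object of $\Dqc(B\bB)$. Take $c$ from Lemma \ref{l.global}, and $S$ from Lemma \ref{l.steinberg} with $e\geq2c$. Let $I'$ be either $I$ or one of the $I_{\leq a}$. Then for $j\geq0$,
$$H^i(\bB,S\otimes I'\otimes H^{-j}\Phi)=0\quad\text{when }i>(j+1)/2+c'.$$
By left completeness, $\RG(\bB,S\otimes I'\otimes\tau^{\leq-l}\Phi)$ lies in degrees $\leq-l/2+c'+2$ for $l\geq0$. This bound does not depend on $I'$. So, in a given degree, the cohomology of
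$$\RG([Y/\bB],S\otimes I'\otimes K\Lo E)=\RG(\bB,S\otimes I'\otimes\Phi)$$
is computed for all $I'$ at once by a single bounded truncation of $\Phi$. It therefore commutes with the colimit $I=\varinjlim I_{\leq a}$. This shows that $S\otimes I\otimes K$ is $E$-tame. By Lemma \ref{l.steinberg}(1), $I\otimes K=t_*t^*K$ is a summand of $t_*t^*(S\otimes K)$, so it is $E$-tame too.

The functor $\RG([Y/\bB],t_*(-)\Lo E)=\RG([Y/\bT],-\Lo E)$ commutes with filtered colimits, since $Y$ is a Noetherian scheme and $\bT$ is a split torus. Hence $t_*t^*Q$ is $E$-tame for every quasi-coherent $Q$. For $Q'$ quasi-coherent on $[Y/\bT]$, the sheaf $t_*Q'$ is a summand of $t_*t^*t_*Q'$. So $Rb_*t_*Q'$ is $E$-tame, by \ref{p.tame}(3).

Finally, $\bG$-torsors on $V$ are Zariski locally trivial. A finite \v Cech resolution of $N$ reduces us to the case where $V$ is affine and $\iota$ lifts to $Y$. Then $V\to[Y/\bT]$ is affine, so $\iota_*N$ has the form $Rb_*t_*Q'$.
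\end{proof}

\section{Generators for $\Qcoh(X)$ and models for $\D(\Flat(X))$}\label{s.main}

\begin{theorem}\label{t.main}
For a quasi-compact stack $X$ with quasi-affine diagonal, the following are equivalent:
\begin{enumerate}
\item The diagonal of $X$ is affine.
\item Every quasi-coherent sheaf on $X$ is a quotient of a locally projective one.
\item Every quasi-coherent sheaf on $X$ is a quotient of a flat one.
\end{enumerate}
\end{theorem}

We record one special case before the proof. The classifying stack of a flat affine group scheme of finite presentation over a ring is a quasi-compact algebraic stack with affine diagonal. This gives Corollary 1 of the Introduction.

\begin{cor}\label{c.groups}
Every representation of a flat affine group scheme of finite presentation over a commutative ring $R$ is a quotient of an $R$-projective representation.
\end{cor}

\noindent{\bf Setup:} Until the proof of the theorem, $X$, $q\colon U=\Spec A\to X$ and $M$ are as in Section \ref{s.criterion}. We construct the data required in Proposition \ref{p.criterion}.

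\begin{ipg}\label{p.cover}\underline{The cover}.
There are projective morphisms $X^i\to X$ and closed substacks $D^i\subseteq X^i$, for $1\leq i\leq n$, such that:
\begin{enumerate}
\item Each $D^i$ has a compactification $\overline D{}^i$ as in Lemma \ref{l.chow}.
\item For every $x\in|X|$ there is $i$ such that $X^i\to X$ is an isomorphism over a neighbourhood of $x$, and $x$ lies in $D^i$.
\end{enumerate}
Indeed, start with the reduced closed substack $X_{\rm red}$ and apply Lemma \ref{l.chow} to one of its irreducible components $Z$. Let $X^1$ be the blow-up of $X$ in the same centre, viewed as a closed substack of $X$. Let $D^1$ be the strict transform of $Z$. This takes care of the points of $Z$ outside the centre. Continue with the reduced union of the centre and the other components. The process stops because $X$ is Noetherian.

For $\alpha\subseteq\{1,\dots,n\}$, let $\pi_\alpha\colon X_\alpha\to X$ be the fibre product over $X$ of the $X^i$, $i\in\alpha$. Let $D_\alpha\subseteq X_\alpha$ be the fibre product of the $D^i$, and put $V_\alpha=X_\alpha\times_XU$. The $V_\alpha$ are projective $A$-schemes, and $V_\varnothing=U$.
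\end{ipg}

\begin{ipg}\underline{The compactified diagram}.
For each $i$, Proposition \ref{p.extension} gives $X\subseteq W^i$, $X^i\subseteq T^i\supseteq\overline D{}^i$ and $T^i\to W^i$. For $\alpha\neq\varnothing$ put $\Pi_\alpha=\prod_{i\in\alpha}W^i$. Since $X$ has affine diagonal, the diagonal map $X\to\Pi_\alpha$ is affine and of finite type. Factor it as an affine open immersion $X\subseteq Q_\alpha$ followed by a projective morphism $Q_\alpha\to\Pi_\alpha$.

Let $W_\alpha$ be the schematic closure of $X$ in the fibre product over $\Pi_\alpha$ of the stacks $Q_\gamma\times_{\Pi_\gamma}\Pi_\alpha$, for $\varnothing\neq\gamma\subseteq\alpha$. It is projective over $\Pi_\alpha$. The map $W_\alpha\to Q_\alpha$ is an isomorphism over $X$, so $X\subseteq W_\alpha$ is an affine open immersion. Put
$$T_\alpha=\Big(\prod_{i\in\alpha}T^i\Big)\times_{\Pi_\alpha}W_\alpha,\qquad Z_\alpha=\Big(\prod_{i\in\alpha}\overline D{}^i\Big)\times_{\Pi_\alpha}W_\alpha.$$
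The projections make these into diagrams as in \ref{p.diagrams}, with a morphism $g\colon T_\bullet\to W_\bullet$. By construction:
\begin{itemize}
\item $X_\alpha\subseteq T_\alpha$ is an affine open immersion, and $g$ restricts to $\pi_\alpha$ on $X_\alpha$.
\item $Z_\alpha\subseteq T_\alpha$ is closed, and $Z_\alpha\cap X_\alpha=D_\alpha$.
\item $Z_\alpha$ is projective over the classifying stack of a product of general linear groups.
\end{itemize}
We write $\iota\colon V_\bullet\to T_\bullet$ for the natural map. It is affine and flat.
\end{ipg}

\begin{ipg}\underline{The functors}.
By induction on $|\alpha|$, choose a coherent subsheaf $M_\alpha$ of the direct image of $M$ to $W_\alpha$ that restricts to $M$ on $X$ and contains the images of the pull-backs of the $M_\gamma$, $\gamma\subsetneq\alpha$. These sheaves form an object $M_\bullet\in\Dqc(W_\bullet)$. Put $E=Lg^*M_\bullet$. For $Q\in\Dqc(T_\bullet)$ define
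$$H(Q)=H^0(T_\bullet,Q\Lo E),\qquad rQ=\lim_{\alpha\neq\varnothing}R\pi_{\alpha*}(Q_\alpha|_{X_\alpha}).$$
Restriction to $X_\bullet$ and the projection formula give $\theta\colon H(Q)\to H^0(X,rQ\Lo M)$.

Let $\C\subseteq\Dqc(T_\bullet)$ consist of the objects whose components have bounded coherent cohomology, supported on the $Z_\alpha$. Then $r(\C)\subseteq\Db(X)$. Define $\mathcal J\subseteq\Dqc(V_\bullet)$ in the same way, with supports on the $\iota^{-1}(Z_\alpha)=D_\alpha\times_XU$. We abbreviate $\RG(V_\bullet,J)$ to $\Gamma J$. For $C\in\C$ and $J\in\mathcal J$ we have $\iota^*C\in\mathcal J$ and
\begin{equation}\label{e.formulas}
q^*rC=\Gamma\iota^*C,\qquad r\iota_*J=q_*\Gamma J,\qquad\theta\colon H(\iota_*J)\xrightarrow{\ \sim\ }H^0(\Gamma J\Lo_AM(U)).
\end{equation}
\end{ipg}

\begin{lemma}\label{l.tame}
For $J\in\mathcal J$, the object $\iota_*J$ is tame with respect to $\C$ and $H$.
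\end{lemma}
\begin{proof}
Tame objects are closed under shifts and cones. So we may assume that $J$ has a single nonzero component, and that this is a coherent sheaf on the closed subscheme $\iota^{-1}(Z_\alpha)$. Then $\iota_*J$ is a quasi-coherent sheaf on $Z_\alpha$, placed at $\alpha$, and its coherent subsheaves lie in $\C$. On such sheaves $H$ is a shift of $H^0(Z_\alpha,-\Lo E')$, where $E'$ is the derived pull-back of $M_\alpha$ along $Z_\alpha\to W_\alpha$. Now apply Proposition \ref{p.tameness}.
\end{proof}

The second lemma is a form of descent for the formal completions of the $X^i$ along the $D^i$. Let $I_i$ be the ideal of $D^i\times_XU$ in $V_{\{i\}}$. For $m\geq1$, let $\OO_m\in\mathcal J$ be the object with components
$$\OO_{m,\alpha}=\OO_{V_\alpha}\Big/\sum_{i\in\alpha}I_i^m\OO_{V_\alpha}.$$

\begin{lemma}\label{l.descent}
The unit maps $\OO\to\OO_m$ and $A\to\Gamma\OO_m$ induce bijections
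\begin{enumerate}
\item $\varinjlim_m\Hom(\OO_m,J)\to H^0(\Gamma J)$, for $J\in\mathcal J$;
\item $\varinjlim_m\Hom_A(\Gamma\OO_m,N)\to H^0(N)$, for $N\in\Db(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{e.end} it suffices to show, for each $f\colon V_\beta\to V_\alpha$, that
$$\varinjlim_m\RHom(\OO_{m,\alpha},Rf_*J_\beta)\to\RG(V_\alpha,Rf_*J_\beta)$$
is an isomorphism. The left side is cohomology with supports in $D_\alpha\times_XU$, and $Rf_*J_\beta$ is supported there.

(2) Let $K_m$ be the fibre of $A\to\Gamma\OO_m$. It is the total fibre of the cube $\alpha\mapsto\RG(V_\alpha,\OO_{m,\alpha})$, where now $\alpha=\varnothing$ is allowed. The $K_m$ are uniformly bounded and have finitely generated cohomology. We must show that $\varinjlim\Hom(K_m,N[k])=0$ for all $k$. Taking an injective resolution, we may replace $N$ by the injective hull $E(\mathfrak p)$ of $A/\mathfrak p$ for a prime $\mathfrak p$. We may then localize $A$ at $\mathfrak p$.

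Choose $i$ as in \ref{p.cover}(2) for the image of $\mathfrak p$ in $X$. Then $I=I_i$ is an ideal of $A$ contained in $\mathfrak p$, and $V_{\alpha\cup\{i\}}=V_\alpha$. Taking fibres in the $i$-th direction of the cube first, we see that $K_m$ has a finite filtration, natural in $m$, whose quotients are shifts of the complexes $\RG(V_\alpha,I^m\OO_{m,\alpha})$ with $i\notin\alpha$.

So let $\psi$ be a map from $L=H^k(V_\alpha,I^m\OO_{m,\alpha})$ to $E(\mathfrak p)$. It kills $I^lL$ for some $l$. By \cite[3.3.2]{EGA}, $\bigoplus_{m'}H^k(V_\alpha,I^{m'}\OO_{m,\alpha})$ is finitely generated over $\bigoplus_{m'}I^{m'}$. Hence the image of $H^k(V_\alpha,I^{m'}\OO_{m,\alpha})$ in $L$ lies in $I^lL$ for $m'\gg0$. The transition map from level $m'$ to level $m$ factors through this group, so $\psi$ vanishes in the colimit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
$(1)\Rightarrow(2)$. By \ref{p.pushouts} there is an affine morphism $f\colon X\to X_0$, where $X_0$ is of finite type with affine diagonal. The map $f^*f_*M\to M$ is surjective for every quasi-coherent $M$, and $f^*$ preserves locally projective sheaves. So we may assume that $X$ is of finite type, and then that $M$ is coherent. We verify the conditions of Proposition \ref{p.criterion} for the data above.

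Let $P_l$ be the brutal truncation to degrees $\geq-l$ of a resolution of $M(U)$ by finite free modules. For every complex $N$ of $A$-modules,
$$H^0(N\Lo_AM(U))=\varinjlim_l\Hom_A(P_l^\vee,N).$$

(a) Represent the given class by a map $P_l^\vee\to N$. By Lemma \ref{l.descent}(2), this map factors as $P_l^\vee\to\Gamma J\to N$, with $J=P_l^\vee\otimes_A\OO_m$ for some $m$. By \eqref{e.formulas}, the first arrow defines an element of $H(\iota_*J)$. By Lemma \ref{l.tame}, this element is the image of some $s\in H(C)$ under a map $C\to\iota_*J$ with $C\in\C$. Take for $\varphi$ the composite $rC\to q_*\Gamma J\to q_*N$.

(b) Let $\varphi^\flat\colon\Gamma\iota^*C\to N$ be adjoint to $\varphi$. Represent the restriction of $\theta(s)$ to $U$ by a map $\rho\colon P_l^\vee\to\Gamma\iota^*C$. Since $\langle\varphi,s\rangle=0$, we have $\varphi^\flat\rho=0$ after increasing $l$. By Lemma \ref{l.descent}(1), $\rho$ comes from a map
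$$\rho_m\colon P_l^\vee\otimes_A\OO_m\to\iota^*C.$$
By Lemma \ref{l.descent}(2), we have $\varphi^\flat\circ\Gamma\rho_m=0$ after increasing $m$. Let $J\in\mathcal J$ be the cone of $\rho_m$. Then $\varphi^\flat$ factors through $\Gamma J$, and $\rho$ becomes zero in $\Gamma J$.

By \eqref{e.formulas}, this means that the composite $C\to\iota_*\iota^*C\to\iota_*J$ kills $s$, and that $\varphi$ factors through $r\iota_*J$. By Lemma \ref{l.tame} and \ref{p.tame}(2), the composite factors through a map $u\colon C\to C''$ in $\C$ that kills $s$. This proves (b), and with it (2).

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. For schemes this is the theorem of \cite{SS}. Let $q\colon U\to X$ be a smooth affine atlas. Since $q$ is quasi-affine, $j\colon U\to\overline U=\Spec_Xq_*\OO_U$ is an open immersion, and $j_*\OO_U=\OO_{\overline U}$. Being affine over $X$, the stack $\overline U$ satisfies (3). Let $I$ be the ideal of the reduced complement of $U$, and let $F\to I$ be a surjection with $F$ flat. As $U$ is affine, $1\in I(U)$ lifts to $F(U)$. Flatness gives $j_*j^*F=F\otimes j_*\OO_U=F$, so the lift extends to $\overline U$. Hence $I=\OO_{\overline U}$ and $U=\overline U$. So $q$ is affine, $U\times_XU$ is an affine scheme, and the diagonal of $X$ is affine.
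\end{proof}

Spaltenstein's construction \cite{Sp} builds a K-flat resolution as a termwise split union of bounded above resolutions. Applying it with the generators just obtained gives the following.

\begin{cor}
On a quasi-compact stack with affine diagonal, every complex of quasi-coherent sheaves receives a quasi-isomorphism from a K-flat complex of locally projective quasi-coherent sheaves. In particular, the tensor product has a left derived functor on $\D(\Qcoh(X))$.
\end{cor}

This cannot be read off from $\Dqc(X)$, which differs from $\D(\Qcoh(X))$ already for $X=B\Ga$ in positive characteristic \cite{HNR}.

We turn to Corollary 2 of the Introduction. Let $\A$ be $\Vect(X)$ or $\Flat(X)$. We write $\widetilde\A$ for the class of acyclic complexes with cycles in $\A$, and put $\D(\A)=\mathbf K(\A)/\widetilde\A$.

\begin{cor}\label{c.quillen}
Let $X$ be a quasi-compact stack with affine diagonal. For each of the two classes $\A$ there is an abelian model structure $\mathcal M_\A$ on $\Ch(\Qcoh(X))$ with cofibrant objects $\Ch(\A)$ and trivially cofibrant objects $\widetilde\A$. The identity functor is a Quillen equivalence $\mathcal M_{\Vect}\to\mathcal M_{\Flat}$, and it induces a triangle equivalence $\D(\Vect(X))\to\D(\Flat(X))$.
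\end{cor}
\begin{proof}
Fix a smooth atlas $U=\Spec A$. Quasi-coherent sheaves are comodules over a flat Hopf algebroid, and an infinite set of $\kappa$ sections over $U$ lies in a $\kappa$-generated subcomodule. For a locally projective sheaf $F$, fix a decomposition of $F(U)$ into countably generated summands. Enlarging a countable set alternately to a subcomodule and to a partial sum, countably many times, gives a countably generated subsheaf $F'$ with $F',F/F'\in\Vect(X)$. For a flat sheaf one does the same with pure submodules of cardinality at most $|A|+\aleph_0$. By transfinite iteration, both classes are deconstructible. By Theorem \ref{t.main}, both contain generators.

So $\Ch(\A)$ and $\widetilde\A$ are deconstructible \cite[Theorem 4.2]{Sto} and contain generators of $\Ch(\Qcoh(X))$. They are closed under summands and kernels of epimorphisms. Hence they are the left halves of complete hereditary cotorsion pairs. In both pairs, the two halves intersect in the contractible complexes with terms in $\A\cap\A^\perp$. Two nested pairs with this property define an abelian model structure \cite{G2}, which is $\mathcal M_\A$. Its homotopy category is $\D(\A)$, and the identity $\mathcal M_{\Vect}\to\mathcal M_{\Flat}$ is a left Quillen functor.

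An acyclic complex of projective modules with flat cycles has projective cycles (\cite{BG,Nee}). So $\widetilde{\Vect}(X)=\Ch(\Vect(X))\cap\widetilde{\Flat}(X)$. It therefore suffices to show that every $F\in\Ch(\Flat(X))$ receives a map from $\Ch(\Vect(X))$ with cone in $\widetilde{\Flat}(X)$. Take an exact sequence
$$0\to L\to P\to F\to0$$
with $P\in\Ch(\Vect(X))$ and $L\in\Ch(\Vect(X))^\perp$. The terms of $L$ are flat, and we must show that $N\otimes_AL(U)$ is acyclic for every $A$-module $N$.

By Positselski \cite[Section 3]{P2}, $L$ is a filtered colimit of complexes $L'$ whose terms have countably presented flat modules of sections over $U$. Such modules have projective dimension at most $1$. Choose a surjection $P_0\to L'$ with $P_0\in\Ch(\Vect(X))$. Its kernel $P_1$ is then in $\Ch(\Vect(X))$, and so is the cone $P'$ of $P_1\to P_0$. As $L'$ has flat terms, $N\otimes_AP'(U)\to N\otimes_AL'(U)$ is a quasi-isomorphism. But $P'\to L$ is null-homotopic, since $L\in\Ch(\Vect(X))^\perp$. So $N\otimes_AL'(U)\to N\otimes_AL(U)$ is zero on cohomology. Passing to the colimit finishes the proof.
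\end{proof}

\section{A group scheme without enough flat representations}\label{s.example}

\noindent{\bf Setup:} Let $k$ be a field of characteristic $0$ and $R=k[\varepsilon]/(\varepsilon^2)$. Let $\Sigma$ be the set of symbols $u_a,w_a$, where $a$ runs over the finite words in $0,1,2$. To each $x\in\Sigma$ we attach $x',x''\in\Sigma$ by
$$(u_a',u_a'')=(w_a,u_{a2}),\qquad(w_a',w_a'')=(u_{a0},u_{a1}).$$
The symbol $\chi=u_\varnothing$ is never of the form $x'$ or $x''$. Let $G=\Spec R[t^{\pm1}][x: x\in\Sigma\smallsetminus\{\chi\}]$, with comultiplication
$$\Delta x=x\otimes1+1\otimes x-\varepsilon\,x'\otimes x'',\qquad\Delta t=(t\otimes t)(1-\varepsilon\,\chi'\otimes\chi'').$$
The correction terms are bilinear and $\varepsilon^2=0$, so $G$ is a flat affine group scheme over $R$. Let $M=R/\varepsilon$ be the representation with coaction $m\mapsto m\otimes t$.

\begin{theorem}\label{t.example}
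Every map from an $R$-flat representation of $G$ to $M$ is zero.
\end{theorem}

Let $\Lambda$ be the exterior $R$-algebra on $\Sigma$, with generators in degree $1$. Let $d$ be the odd derivation of $\Lambda$ with $dx=x'x''$. It does not square to zero, and we need a strong form of this fact.

\begin{lemma}\label{l.trees}
For every finite set $\Sigma_0\subseteq\Sigma$, some $d^n\chi$ is nonzero in $\overline\Lambda=\Lambda/(\varepsilon,\Sigma_0)$.
\end{lemma}
\begin{proof}
The operator $d^2$ is an even derivation, and
$$d^2u_a=u_{a0}u_{a1}u_{a2}-w_aw_{a2}u_{a22},\qquad d^2w_a=w_{a0}u_{a02}u_{a1}-u_{a0}w_{a1}u_{a12}.$$
So it preserves the ideal generated by the $w_a$, and modulo this ideal it sends $u_a$ to $u_{a0}u_{a1}u_{a2}$. Modulo this ideal, $d^{2l}\chi$ is therefore a sum over the ternary trees with $l$ internal vertices. Each tree contributes a positive integer times the product of its leaves in lexicographic order. For the full tree of depth $m$, this product involves only the $u_a$ with $|a|=m$. For large $m$ it survives in $\overline\Lambda$.
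\end{proof}

\begin{proof}[Proof of Theorem \ref{t.example}]
Let $\ell\colon F\to M$ be a map of representations, with $F$ flat and hence free over $R$. The partial derivatives at the identity of $G$ define operators $e_x$ on any representation, with $e_\chi$ corresponding to $t$. Each vector is killed by all but finitely many of them. Put $\vartheta=\sum_xe_x\otimes x$, acting on $F\otimes_R\Lambda$. The formulas for $\Delta$ give $\vartheta^2=-\varepsilon\sum_xe_x\otimes x'x''$. So $\vartheta+\varepsilon d$ squares to zero, and it makes $F\otimes_R\Lambda$ a dg-module over $(\Lambda,\varepsilon d)$. This is the Chevalley--Eilenberg complex. On $M\otimes_R\Lambda$ the corresponding differential is multiplication by $\chi$, and $\ell\otimes1$ is a map of dg-modules.

Let $P=R[\xi,\eta]$ be the free graded commutative algebra on $\xi$ of degree $-1$ and $\eta$ of degree $-2$, with $\partial\xi=\varepsilon$ and $\partial\eta=\varepsilon\xi$. It has the basis $b_{2j}=\eta^j/j!$, $b_{2j+1}=\xi\eta^j/j!$, with $\partial b_{n+1}=\varepsilon b_n$. So $P$ is a resolution of $k$. Let $L$ be the graded commutative algebra with $L^n=\prod_{i\geq0}\Lambda^i\otimes_RP^{n-i}$, and put
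$$\mu=\sum_{n\geq0}(-1)^{n(n+1)/2}\,(d^n\chi)\,b_n\in L^1.$$
Then $(\varepsilon d+\partial)\mu=0$ and $\mu^2=0$. So $\varepsilon d+\partial+\mu$ makes $L$ a dg-module over $(\Lambda,\varepsilon d)$, and the augmentation $L\to M\otimes_R\Lambda$ is a map of dg-modules.

The induced map of complexes
$$\Hom_\Lambda(F\otimes_R\Lambda,L)\to\Hom_\Lambda(F\otimes_R\Lambda,M\otimes_R\Lambda)$$
is surjective, as $F$ is free. Its kernel is complete for the filtration by exterior degree. The graded pieces are $\Hom_R(F,\Lambda^i\otimes_R\ker(P\to k))$, which are acyclic. So the kernel is acyclic, and $\ell\otimes1$ lifts to a map of dg-modules $\tilde\ell\colon F\otimes_R\Lambda\to L$.

Suppose that $\ell(y)\neq0$ for some $y\in F$, and let $\Sigma_0=\{x: e_xy\neq0\}$. Reduce $\tilde\ell$ modulo $(\varepsilon,\Sigma_0)$, and call the completed target $\overline L$. The element $y\otimes1$ becomes a cocycle, and the differential of $\overline L$ is multiplication by $\mu$. So the image $z\in\overline L{}^0$ of $y\otimes1$ satisfies $\mu z=0$. But $z$ has constant term $\ell(y)\in k^\times$, so it is a unit. Hence $\mu=0$ in $\overline L$, contradicting Lemma \ref{l.trees}.
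\end{proof}

\begin{thebibliography}{AHHR}

\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh, \emph{Artin algebraization for pairs with applications to the local structure of stacks and Ferrand pushouts}, arXiv:2205.08623.

\bibitem[AJL]{AJL} L.~Alonso Tarr\'\i o, A.~Jerem\'\i as L\'opez and J.~Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).

\bibitem[BG]{BG} D.~Benson and K.~Goodearl, \emph{Periodic flat modules, and flat modules for finite groups}, Pacific J. Math. 196 (2000).

\bibitem[CPSK]{CPSK} E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, \emph{Rational and generic cohomology}, Invent. Math. 39 (1977).

\bibitem[D]{D} V.~Drinfeld, \emph{Infinite-dimensional vector bundles in algebraic geometry: an introduction}, in The Unity of Mathematics, Birkh\"auser, 2006.

\bibitem[EGA]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).

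\bibitem[ES]{ES} S.~Estrada and A.~Sl\'avik, \emph{Quillen equivalent models for the derived category of flats and the resolution property}, arXiv preprint, August 2017.

\bibitem[G1]{G1} J.~Gillespie, \emph{Models for mock homotopy categories of projectives}, Homology Homotopy Appl. 18 (2016).

\bibitem[G2]{G2} J.~Gillespie, \emph{How to construct a Hovey triple from two cotorsion pairs}, Fund. Math. 230 (2015).

\bibitem[Gr]{Gr} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. 4 (2017).

\bibitem[HKR]{HKR} J.~Hekking, A.~Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.

\bibitem[HNR]{HNR} J.~Hall, A.~Neeman and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu 18 (2019).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. 153 (2017).

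\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kr]{Kr} A.~Kresch, \emph{Cycle groups for Artin stacks}, Invent. Math. 138 (1999).

\bibitem[Mur]{Mur} D.~Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

\bibitem[Nee]{Nee} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. 174 (2008).

\bibitem[P1]{P1} L.~Positselski, \emph{Homological algebra of semimodules and semicontramodules}, Birkh\"auser, 2010; arXiv:0708.3398.

\bibitem[P2]{P2} L.~Positselski, \emph{Flat comodules and contramodules as directed colimits, and cotorsion periodicity}, arXiv:2306.02734.

\bibitem[RG]{RG} M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).

\bibitem[R1]{R1} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra 422 (2015).

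\bibitem[R2]{R2} D.~Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.

\bibitem[S\v S]{SS} A.~Sl\'avik and J.~\v S\v tov\'\i\v cek, \emph{On flat generators and Matlis duality for quasicoherent sheaves}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem[Sp]{Sp} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. 65 (1988).

\bibitem[\v St]{Sto} J.~\v S\v tov\'\i\v cek, \emph{Deconstructibility and the Hill Lemma in Grothendieck categories}, Forum Math. 25 (2013).

\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[Tem]{Tem} M.~Temkin, \emph{Relative Riemann--Zariski spaces}, Israel J. Math. 185 (2011).

\bibitem[Tot]{Tot} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. 577 (2004).

\end{thebibliography}

\end{document}
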